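\documentclass[prl,aps,twocolumn,amssymb,amsmath]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sd}{S_{\text{d}}}
\newcommand{\Sa}{S_{\text{a}}}
\newcommand{\GL}{G_{\text{L}}}
\newcommand{\Df}{D_{\text{f}}}

\begin{document}
\title{Exact exponents for the X-ray satellites of a pinned charge density wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the X-ray satellites of a weakly pinned three dimensional charge density wave (CDW) with unscreened Coulomb interaction. We prove that the peaks and their asymmetry both diverge as power laws, and we obtain the two exponents exactly. No replica, variational or renormalization group approximation is made. The proof rests on the log-concavity of the disorder averaged distribution of the phase.
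\end{abstract}
\maketitle

A periodic elastic medium, such as a vortex lattice or a charge density wave (CDW), loses its long range order in the presence of arbitrarily weak impurities \cite{larkin,fukuyama}. It is nevertheless expected to keep divergent diffraction peaks. When dislocations are excluded, periodicity should limit the growth of the displacements to a logarithm \cite{nattermann,korshunov,gld}, so that positional order decays only algebraically. This phase, the Bragg glass \cite{gld}, is supported by neutron diffraction on vortex lattices \cite{klein} and by X-ray diffraction on the CDW of Pd$_x$ErTe$_3$ \cite{mallayya}. Its theory rests on the Gaussian variational method and on the functional renormalization group. The available rigorous results show that order is lost \cite{aw,dhp} or bound the displacements \cite{dehp}. We know of no published proof that the peaks diverge.

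For a CDW the spectrum carries further information. The waves scattered by the impurities interfere with those scattered by the lattice distortion, and the two satellites of a Bragg reflection acquire different intensities \cite{rouziere}. Rosso and Giamarchi \cite{rg1} found by the variational method that, at weak pinning, the symmetric and antisymmetric parts of the satellites both diverge, the latter with a smaller exponent. The method was then applied to an unscreened Coulomb interaction, as found at low temperature in the blue bronzes, with neutral \cite{rg2} and with charged impurities \cite{orignac}. These calculations contain two uncontrolled steps: (i) the variance of the phase $\phi$ comes from a replica symmetry breaking ansatz, supported by one-loop renormalization \cite{chitra}; (ii) the correlations of $e^{i\phi}$ are deduced from this variance as if $\phi$ were Gaussian. The second step is delicate. The phase of a Bragg glass is not Gaussian \cite{flw}, and for infinitely strong pinning $e^{i\phi}$ follows the local impurity and gives no peak at all.

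Here we remove both approximations for a three dimensional CDW with unscreened Coulomb interaction, at weak pinning and low temperature. We prove that the peak and its asymmetry diverge as $q_\perp^{\eta-4}$ and $q_\perp^{\eta-2}$, up to factors that vary more slowly than any power, and we give $\eta$ in closed form. The exponents predicted in \cite{rg2,orignac} are therefore exact. The case of a strongly screened interaction is not settled by our method, for a reason given at the end.

We describe the modulation $\cos(Qx+\phi)$ by a phase $\phi_r$ on a periodic lattice of unit spacing. The sample has length $L^2$ along $x\parallel Q$ and width $L$ along $y$ and $z$, so that its volume is $V=L^4$. We write $\phi_k=V^{-1/2}\sum_r e^{-ikr}\phi_r$ and $\int_k=V^{-1}\sum_k$, with $k\in(-\pi,\pi]^3$. The Hamiltonian is \cite{rg2,orignac}
\begin{equation}\label{H}
H=\frac12(\phi-\psi)\cdot A(\phi-\psi)-\sum_r\re\left(h_r^*e^{i\phi_r}\right),
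\end{equation}
where configurations that differ by a uniform shift of $2\pi$ are identified. The elastic kernel is
\begin{equation}
A(k)=c_1\frac{k_x^2}{k^2}+c_2k^2,\qquad A(0)=0 .
\end{equation}
The real and imaginary parts of the $h_r$ are independent centered Gaussian variables of variance $D$. They represent the pinning, and their average gives the replica coupling $\cos(\phi_a-\phi_b)$ of \cite{rg1}. Charged impurities also exert a long range force. It is described by an independent stationary centered Gaussian field $\psi$ with $\psi_{k=0}=0$ and
\begin{equation}\label{sigma}
\overline{|\psi_k|^2}=\sigma(k)=\frac{\Df\,k_x^2}{(c_1k_x^2+c_2k^4)^2}.
\end{equation}
Neutral impurities correspond to $\Df=0$.

Near a reciprocal lattice vector $K$, the leading terms of the intensity in the lattice distortion are \cite{rg1}
\begin{equation}
I(K\pm Q+q)=I_{\text{Laue}}+\alpha\,\Sd(q)\pm\beta\,\Sa(q).
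\end{equation}
The coefficient $\alpha$ is quadratic in the distortion, while $\beta$ is linear in the distortion and in the scattering contrast of the impurities. With $M_q=V^{-1/2}\sum_re^{-iqr}e^{i\phi_r}$ one has
\begin{equation}
\Sd(q)=\E|M_q|^2,\qquad \Sa(q)=\chi(M_q),
\end{equation}
where $\E=\overline{\langle\cdots\rangle}$ is the thermal and disorder average, and $\chi(O)=T^{-1}\overline{\langle|O|^2\rangle-|\langle O\rangle|^2}$. These are the Fourier transforms of the functions $C_{\text{d}}$ and $C_{\text{a}}$ of \cite{rg1}. A Gaussian integration by parts gives $\overline{h_q^*\langle M_q\rangle}=D\Sa(q)$. We thus have a sum rule and the Schwartz-Soffer inequality \cite{ss}:
\begin{equation}\label{ss}
\int_q\Sd=1,\qquad D\,\Sa(q)^2\le2\,\Sd(q).
\end{equation}

Wave vectors are conveniently measured by
\begin{equation}
\|k\|=\max\left\{|k_x/\pi|^{1/2},\,|k_y/\pi|,\,|k_z/\pi|\right\},
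\end{equation}
which obeys the triangle inequality modulo $2\pi$. Nonzero wave vectors have $1/L\le\|k\|\le1$. A ball of radius $\kappa\in[1/L,1]$ has a volume $\int_{\|k\|\le\kappa}1$ comparable to $\kappa^4$, and $A(k)\gtrsim\|k\|^2$. Here $\lesssim$ and $\gtrsim$ omit constants that depend only on $c_1$ and $c_2$, as do the constants $c$ and $C$. With a subscript $D$ the omitted constants may also depend on $D$ and $\Df$. No constant depends on $T$ or $L$.

Our result is the following. Let $T,D>0$, let $\gamma=T+D$ be below a threshold that depends only on $c_1$ and $c_2$, and let
\begin{equation}\label{eta}
\eta=\frac{\Df}{8\pi\sqrt{c_1^3c_2}}
\end{equation}
satisfy $0<\eta<2$. There is $\kappa_*>0$, independent of $T$ and $L$, such that for $L^{-1/2}\le\|q\|\le\kappa_*$
\begin{equation}\label{main}
\begin{aligned}
\ell(q)\,\|q\|^{\eta-4}&\lesssim_D\Sd(q)\lesssim_D\|q\|^{\eta-4},\\
\ell(q)\,\|q\|^{\eta-2}&\lesssim_D\Sa(q)\lesssim_D\|q\|^{\eta-2},
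\end{aligned}
\end{equation}
where $\ell(q)=\exp[-C\sqrt{D\ln(1/\|q\|)}\,]$. For neutral impurities the upper bounds hold with $\eta=0$. So do the lower bounds in the sector $|q_x|\le q_\perp^2$, once the intensities are averaged over a ball of radius $\|q\|^2$ around $q$.

The difficulty lies in the pinning, so we set $\psi=0$ until the last step. We first establish convexity properties of the distribution of $\phi$. They bound the line shape from above and the weight of the peak from below. A Ward identity then converts this weight into a line shape. Since $V$ is finite and $T>0$, all densities are smooth and decay fast enough for the differentiations and integrations by parts below.

Let us view the disorder from a thermal configuration $\phi$. The rotation $h_r\to h_re^{-i\phi_r}$ preserves the Gaussian density $p(h)$. In the rotated variables $h_r=\xi_r+i\zeta_r$, the energy needed to go from $\phi$ to $\phi+v$ is
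\begin{multline}\label{Ev}
E(v)=\tfrac12v\cdot Av+f\cdot v\\
+\sum_r\left[\xi_r(1-\cos v_r)-\zeta_r\sin v_r\right],
\end{multline}
with $f=A\phi$. The joint density of $h$ and $\phi$ is therefore
\begin{equation}\label{joint}
p(h)\,e^{-U},\qquad U=\ln\int dv\,e^{-E(v)/T}.
\end{equation}
It does not depend on the spatial mean of $\phi$, and the zero mean part of $\phi$ is in one to one correspondence with $f$. Since $E(v)$ is linear in $(A,f,h)$, the function $U$ is \emph{jointly convex} in these variables, however many local minima $H$ may have.

Call $e^{-W}$ the density obtained by integrating over $h$, and put $\mathcal U=U+\sum_r|h_r|^2/2D$. Theorem 4.2 of Brascamp and Lieb \cite{bl} bounds the second variation of $W$ in a direction $\delta f$:
\begin{equation}\label{schur}
\delta^2W\ge\E\Big[\min_{\delta h}\delta^2\mathcal U\,\Big|\,f\Big].
\end{equation}
Here $\delta^2\mathcal U=T^{-2}\langle\delta E^2\rangle_c+\sum_r|\delta h_r|^2/D$, where $\delta E(v)$ is the variation of (\ref{Ev}) and $\langle\cdots\rangle_c$ is the connected average with weight $e^{-E(v)/T}$. For a zero mean vector $w$ we expand $\langle(\delta E/T-w\cdot\nabla E)^2\rangle_c\ge0$ and integrate by parts in $v$:
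\begin{equation}
T^{-2}\langle\delta E^2\rangle_c\ge2\langle w\cdot\nabla\delta E\rangle-T\langle w\cdot E''w\rangle .
\end{equation}
Writing $s_r=\langle e^{iv_r}\rangle$ and minimizing over $\delta h$, we get
\begin{multline}
\delta^2\mathcal U\ge2w\cdot\delta f-T\,w\cdot Aw\\
-\sum_rw_r^2\left[D|s_r|^2+T\re(h_r^*s_r)\right].
\end{multline}
To average at fixed $f$ we integrate by parts in $h_r$, using
\begin{gather*}
T\partial_{\xi_r}U=\re s_r-1,\qquad T\partial_{\zeta_r}U=\im s_r,\\
T(\partial_{\xi_r}\re s_r+\partial_{\zeta_r}\im s_r)=1-|s_r|^2 .
\end{gather*}
The square bracket then averages to $D\,\E[1-|s_r|^2+\re s_r\,|\,f]\le5D/4$. We choose $w=(TA+5D/4)^{-1}\delta f$ and return to the variable $\phi$. On zero mean fields, the Hessian of $W$ obeys everywhere
\begin{equation}\label{larkin}
W''\ge\GL^{-1},\quad \GL=\frac TA+\frac{5D}{4A^2}\lesssim\frac{\gamma}{\|k\|^4}.
\end{equation}
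The averaged distribution is thus more log-concave than a Gaussian with essentially the Larkin covariance. In particular the true covariance $G(k)=\E|\phi_k|^2$ satisfies $G\le\GL$ \cite{bl}.

The same convexity shows that $G$ is much smaller than $\GL$ at large scales. Add a constant $t$ to all the $\xi_r$ inside $U$, and define $\mathcal Z(A,t)=\int df\,dh\,p(h)e^{-U}$. By the theorem of Pr\'ekopa \cite{prekopa}, $\ln\mathcal Z$ is concave in $(A,t)$. The normalization of (\ref{joint}) gives $\mathcal Z(A,0)\propto\prod_{k\ne0}A(k)$, and a shift of $\xi$ gives
\begin{equation}
\mathcal Z(A,t)=\mathcal Z(A,0)\;\E\,e^{\,t\sum_r\xi_r/D-Vt^2/2D}.
\end{equation}
Now $-\sum_r\xi_r$ is the pinning energy. At $t=0$ we thus have $\partial_t\ln\mathcal Z=-2\partial_D\overline F$, with $F$ the free energy. Let $A\to A+\tau B$, with $B(k)$ real and even and $B(0)=0$, so that $\partial_\tau\overline F=\frac12\sum_kBG$. At $\tau=t=0$,
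\begin{gather*}
-\partial_\tau^2\ln\mathcal Z=\sum_{k\ne0}(B/A)^2,\qquad-\partial_t^2\ln\mathcal Z\le V/D,\\
-\partial_\tau\partial_t\ln\mathcal Z=\sum_{k\ne0}B\,\partial_DG .
\end{gather*}
By concavity the square of the third quantity is at most the product of the first two. The choice $B=A^2\partial_DG$ yields $\int_{k\ne0}(A\,\partial_DG)^2\le1/D$. Integrating from $D=0$, where $G=T/A$, and using the Minkowski inequality, we find
\begin{equation}\label{budget}
\int_{k\ne0}\left[A(k)G(k)-T\right]^2\le4D .
\end{equation}
With $\GL$ in place of $G$ this integral would grow as $\ln L$. The pinning must therefore weaken at large scales, and (\ref{budget}) replaces step (i) above.

We now turn to $e^{i\phi}$, beginning with an upper bound. Let $\partial_k=V^{-1/2}\sum_re^{ikr}\partial/\partial\phi_r$, so that $\partial_kM_q=iV^{-1/2}M_{q-k}$. The Brascamp-Lieb variance inequality is useless as it stands, since $\int_k\GL$ diverges with $L$. We refine it by applying Bochner's method \cite{bgl} in each momentum sector, in the spirit of the use of symmetries in \cite{bce}. Consider on zero mean fields the Langevin operator $\mathcal L$ defined by
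\begin{equation}
\E[O^*\mathcal LO]=\sum_{k\ne0}m(k)\,\E|\partial_kO|^2,\quad m=\|k\|\,\GL .
\end{equation}
It commutes with translations. Let $\lambda(p)$ be the bottom of its spectrum on observables of momentum $p$, with $\lambda(0)=0$. If $O$ has momentum $p$, then $\partial_kO$ has momentum $p-k$. Bochner's identity and (\ref{larkin}) give
\begin{align}
\E|\mathcal LO|^2&=\sum_{k,k'}m(k)m(k')\,\E|\partial_k\partial_{k'}O|^2\nonumber\\
&\qquad+\E\left[(m\nabla O)^*\cdot W''(m\nabla O)\right]\nonumber\\
&\ge\sum_{k\ne0}m(k)\left[\lambda(p-k)+\|k\|\right]\E|\partial_kO|^2 .
\end{align}
This holds for smooth $O$ of compact support, which form a core for $\mathcal L$, and only constants are annihilated by $\mathcal L$. For each $p\ne0$ there is consequently a $k\neq0$ with $\lambda(p)\ge\lambda(p-k)+\|k\|$. When this is iterated $\lambda$ decreases strictly, so momentum zero is reached in finitely many steps. The triangle inequality then gives $\lambda(p)\ge\|p\|$. For $O=M_q$ this reads
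\begin{equation}\label{ir}
\|q\|\,\Sd(q)\le\int_{k\ne0}\|k\|\,\GL(k)\,\Sd(q-k).
\end{equation}

The factor $\|k\|$ has removed the infrared divergence. Put $\mathcal M=\max_q\|q\|^4\Sd(q)$. In (\ref{ir}), the region $\|k\|\le\|q\|/2$ contributes $\lesssim\gamma\mathcal M\|q\|^{-3}$. By the sum rule the remainder contributes $\lesssim\gamma\|q\|^{-3}$. Hence $\mathcal M\lesssim\gamma(\mathcal M+1)$, and for small $\gamma$ we obtain, with (\ref{ss}),
\begin{equation}\label{upper}
\Sd(q)\lesssim\gamma\|q\|^{-4},\qquad\Sa(q)\lesssim_D\|q\|^{-2}.
\end{equation}

The central step is a lower bound on the weight of the peak, $N(\kappa)=\int_{\|q\|\le\kappa}\Sd(q)$. We use the Kannan-Lov\'asz-Simonovits inequality, recently proved in \cite{bkl} on the basis of work of Song and Zhang. It states that any log-concave measure of covariance $G$, in any dimension, obeys $\Var O\le C\,\E[\nabla O^*\cdot G\nabla O]$ for Lipschitz $O$, with a universal $C$. For observables invariant under a uniform shift of $\phi$ it gives
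\begin{equation}\label{kls}
\Var O\lesssim\sum_{k\ne0}G(k)\,\E|\partial_kO|^2 .
\end{equation}
Let $\kappa_j=2^{-j}$ and $N_j=N(\kappa_j)$, with $N_{-1}=N_0=1$. We call shell $j$ the region $\kappa_{j+1}<\|k\|\le\kappa_j$, and define
\begin{equation}
\mu_j=\kappa_j^2\Big(\int_{\text{shell }j}G^2\Big)^{1/2},\quad\gamma_j=\sum_{i\ge0}2^{-|i-j|}\mu_i .
\end{equation}
From $G\le\GL$ we have $\gamma_j\lesssim\gamma$. From (\ref{budget}) we have $\mu_j\lesssim T\kappa_j^2+b_j$ with $\sum_jb_j^2\le4D$, and so
\begin{equation}\label{sumgamma}
\sum_{j<n}\gamma_j\lesssim T+\sqrt{Dn}.
\end{equation}
We prove by induction that, for $j\ge2$,
\begin{equation}\label{step}
N_j-N_{j+1}\le C\gamma_jN_j\le N_j/2 .
\end{equation}
By (\ref{upper}), $N_2\ge1/2$ for small $\gamma$. We may thus assume $N_i\le2N_{i+1}$ for all $i<j$. We may also assume $\kappa\equiv\kappa_j\ge1/L$, since the shell is otherwise empty.

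For a filter $u(q)$ let $\Theta[u]=V^{-1/2}\sum_qu(q)M_q$. Then $\E|\Theta[u]|^2=\int_q|u|^2\Sd$ and $\partial_k\Theta[u]=iV^{-1/2}\Theta[u(\cdot+k)]$. We take the even filter
\begin{equation}
u_+(q)=\max\left\{0,\min\left\{1,2-\|q\|/\kappa\right\}\right\},
\end{equation}
and an odd filter $u_-$ equal to $u_+$ times one of $q_x/\pi\kappa^2$, $q_y/\pi\kappa$, $q_z/\pi\kappa$. Both are bounded, vanish for $\|q\|\ge2\kappa$, and obey $|u_\pm(q+k)-u_\pm(q)|\lesssim\|k\|/\kappa$. With $X=\Theta[u_+]$ and $Y=\Theta[u_-]$, consider the three observables
\begin{equation}\label{three}
|X|,\qquad|Y|,\qquad\frac{YX^*}{\max(|X|,|Y|)} .
\end{equation}
They are Lipschitz functions of $(X,Y)$, and they are annihilated by $\partial_0$. In (\ref{kls}) we can therefore replace $\partial_k$ by $\partial_k-\theta_k\partial_0$, where $\theta_k=1$ for $\|k\|\le\kappa$ and $\theta_k=0$ otherwise. Their variances are then $\lesssim\mathcal V$, with
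\begin{equation}
\mathcal V=\sum_\pm\int_{k\ne0}\!G(k)\!\int_q\Sd(q)\,|u_\pm(q+k)-\theta_ku_\pm(q)|^2 .
\end{equation}

Let $k$ lie in shell $i$. If $i\ge j$, only $\|q\|\le3\kappa$ contributes, and the integral of $G$ over the shell is $\lesssim\mu_i$. The contribution to $\mathcal V$ is $\lesssim4^{j-i}\mu_iN_{j-2}$. If $i<j$, only $\|q\|\le2\kappa_i$ contributes, and at fixed $q$ the vector $k$ lies in a ball of radius $2\kappa$. By the Cauchy-Schwarz inequality the contribution is $\lesssim4^{i-j}\mu_iN_{i-1}$. The induction hypothesis gives $N_{j-2}\le4N_j$ and $N_{i-1}\le2^{j-i+1}N_j$. Altogether $\mathcal V\lesssim\gamma_jN_j$.

The inversion $r\to-r$ preserves the distribution of $\phi$, leaves $X$ unchanged and reverses $Y$. The last observable in (\ref{three}) thus has zero mean. Its modulus is $\min(|X|,|Y|)$, so $\E\min(|X|,|Y|)^2\lesssim\mathcal V$. Since $|X|$ and $|Y|$ differ from their means by $\lesssim\sqrt{\mathcal V}$ in mean square, it follows that
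\begin{equation}
\min\left(\E|X|^2,\E|Y|^2\right)\lesssim\gamma_jN_j .
\end{equation}
But $\E|X|^2\ge N_j$, so for small $\gamma$ the minimum must be $\E|Y|^2$. The squares of the three odd filters add up to at least $1/16$ on shell $j$. Summing over them proves (\ref{step}). Together with (\ref{sumgamma}) this gives, for $1/L\le\kappa\le1$,
\begin{equation}\label{weight}
N(\kappa)\gtrsim e^{-C\sqrt{D\ln(1/\kappa)}},\qquad N(\kappa/2)\gtrsim N(\kappa).
\end{equation}
This replaces step (ii).

Since Ref.~\cite{bkl} is very recent, we note that the exponents do not depend on it. Klartag \cite{klartag} proved that a measure with $W''\ge t$ has Poincar\'e constant at most $(\|G\|_{\text{op}}/t)^{1/2}$. After a linear change of variables this gives (\ref{kls}) with $G$ replaced by $\delta\GL+G/\delta$, for any $\delta>0$. The Brascamp-Lieb inequality gives (\ref{kls}) with $\GL$, which suffices to run the induction. Using Klartag's bound with $\delta=n^{-1/4}$ in the sum over the first $n$ shells, we recover (\ref{weight}) with $[\ln(1/\kappa)]^{3/4}$ in place of the square root.

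To pass from the weight to the line shape we use the statistical tilt symmetry \cite{sts}. For a real zero mean $w$, adding $-t\,w\cdot A\phi$ to $H$ shifts the averaged distribution of $\phi$ by $tw$. Differentiating in $t$,
\begin{equation}
T^{-1}\,\overline{\langle(w\cdot A\phi)\,O\rangle_c}=\E[w\cdot\nabla O].
\end{equation}
This extends to complex $w$ by linearity, and it implies $\chi(w\cdot A\phi)=w^*\cdot Aw$. The Cauchy-Schwarz inequality then gives a Bogoliubov inequality of the type used in \cite{mw}:
\begin{equation}\label{bog}
\left|\E[w\cdot\nabla O]\right|^2\le(w^*\cdot Aw)\,\chi(O).
\end{equation}
As there is no order parameter, we apply it relative to the local phase. Fix $q$ in the sector $|q_x|\le q_\perp^2$ with $\kappa=\|q\|\le1/2$, and a resolution $\rho=\epsilon\kappa\ge1/L$ with $\epsilon\le1/6$. Consider the filter
\begin{equation*}
u(p)=\Big(1-\frac{|p_x|}{\pi\rho^2}\Big)_+\Big(1-\frac{|p_y|}{\pi\rho}\Big)_+\Big(1-\frac{|p_z|}{\pi\rho}\Big)_+ .
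\end{equation*}
Its transform $a_r=\int_pu(p)e^{-ipr}$ is a Fej\'er kernel: $0\le a_r\le a_0$ and $\sum_ra_r=1$, with $a_0$ comparable to $\rho^4$. We now set
\begin{gather*}
X=\sum_ra_re^{i\phi_r},\qquad Y=\sum_ra_re^{-iqr}e^{i\phi_r},\\
w_r=e^{iqr}a_r/a_0,\qquad O=X^*\,Y\min(1,R/|Y|),
\end{gather*}
where the cutoff $R$ is chosen below. Note that $|X|$, $|Y|$ and $|w_r|$ are at most $1$, and that $w$ has zero mean. On the Fourier support of $w$ we have $A\lesssim\kappa^2$, so $w^*\cdot Aw\lesssim\kappa^2\rho^{-4}$.

On the left of (\ref{bog}), $w\cdot\nabla Y=i\Theta[u*u]/a_0$, where $*$ is the convolution with respect to $\int_k$. Hence
\begin{equation}
-i\,\E[X^*\,w\cdot\nabla Y]=\frac1{a_0}\int_pu\,(u*u)\,\Sd\gtrsim N(\rho),
\end{equation}
where we kept $\|p\|\le\rho/2$ and used (\ref{weight}). The derivative of $X^*$ adds at most $R$ to $\E[w\cdot\nabla O]$. The cutoff changes it by at most twice the probability that $|Y|\ge R$, and this probability is $\lesssim\epsilon^4/R^2$ by (\ref{upper}).

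On the right of (\ref{bog}), $\chi(O)=\E|\Delta O|^2/2T$, where $\Delta O$ is the difference between two independent thermal copies in the same disorder. Since $|\Delta O|\le|\Delta Y|+R|\Delta X|$, we have $\chi(O)^{1/2}\le\chi(Y)^{1/2}+R\chi(X)^{1/2}$. Denote by $[S]_\rho(q)$ the average of $S$ over the ball of radius $\rho$ around $q$. Then $\chi(Y)\lesssim\rho^4[\Sa]_\rho(q)$, while (\ref{ss}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{ball}
\chi(X)\le\int_{\|p\|\le\rho}\Sa\lesssim\rho^2D^{-1/2}.
\end{equation}
Collecting terms,
\begin{equation}
N(\rho)\lesssim R+\frac{\epsilon^4}{R^2}+\frac{R}{\epsilon D^{1/4}}+\kappa\sqrt{[\Sa]_\rho(q)} .
\end{equation}
For $R=\epsilon^{5/3}$ the first three terms are $\lesssim D^{-1/4}\epsilon^{2/3}$. They can be absorbed on the left when $\epsilon\le cD^{3/8}N(\rho)^{3/2}$. Under this condition we obtain, using (\ref{ss}) once more,
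\begin{equation}\label{lower}
[\Sa]_\rho(q)\gtrsim\frac{N(\rho)^2}{\|q\|^2},\qquad[\Sd]_\rho(q)\gtrsim\frac{DN(\rho)^4}{\|q\|^4}.
\end{equation}
By (\ref{weight}) the condition holds for $\rho=\|q\|^2$ and small $q$. Equations (\ref{upper}), (\ref{weight}) and (\ref{lower}) prove our result for neutral impurities.

These bounds also exclude a delta function at the center of the peak. At fixed small $\rho$, Eq.~(\ref{lower}) holds in a number of shells proportional to $\ln(1/\rho)$, and the sector fills a finite fraction of each. The sum rule then requires $N(\rho)\lesssim_D[\ln(1/\rho)]^{-1/4}$.

It remains to restore the field $\psi$. The variables $\phi-\psi$ and $he^{-i\psi}$ obey the neutral problem and are independent of $\psi$ \cite{orignac}. Marking the neutral quantities by a superscript $0$, we have
\begin{equation}\label{conv}
\Sd=\Sd^0*\Pi,\qquad\Sa=\Sa^0*\Pi ,
\end{equation}
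where $\Pi(q)$ is the Fourier transform of $\overline{e^{i(\psi_r-\psi_0)}}=\exp\int_k\sigma(k)(e^{ikr}-1)$. This identifies $\Pi$ as the probability density of the sum of the points of a Poisson process with intensity $\sigma(k)\lesssim_D\|k\|^{-4}$.

Replacing $k^4$ by $k_\perp^4$ in (\ref{sigma}), and sums by integrals, changes the mean number of points in a nonempty shell $j$ by $O(\kappa_j^2+1/\kappa_jL)$. The resulting intensity is scale invariant, and integration over $k_x$ reduces it to $\eta\,dk_\perp/k_\perp$ with $\eta$ given by (\ref{eta}). The mean number of points with $\|k\|>\kappa\ge1/L$ is thus $\eta\ln(1/\kappa)+O(1)$. The probability that there is none is comparable to $\kappa^\eta$.

Let $\Xi_j$ be the sum of the points with $\|k\|\le\kappa_j$. Campbell's formula and the triangle inequality show that $\exp(\|\Xi_j\|/\kappa_j)$ has a mean $\lesssim_D1$. Decomposing according to the outermost occupied shell, we get for $q\ne0$
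\begin{align}
\Pi(q)&\lesssim_D\sum_j\kappa_j^{\eta-4}\,\text{Prob}\left(\|\Xi_j\|\ge\|q\|-\kappa_j\right)\nonumber\\
&\lesssim_D\sum_j\kappa_j^{\eta-4}e^{-\|q\|/\kappa_j}\lesssim_D\|q\|^{\eta-4}.\label{Piup}
\end{align}
Including the empty configuration gives $\Pi(0)\lesssim_DL^{4-\eta}$. A ball of radius $\kappa\ge1/L$ around the origin therefore has $\Pi$-weight $\lesssim_D\kappa^\eta$.

For a lower bound, let $1/L\le\kappa\le1/8$ and keep the configurations with exactly two points beyond $\vartheta\kappa$. The sum of the other points has a mean norm $\lesssim_D\vartheta\kappa$. For a small fixed $\vartheta$ its norm is at most $\kappa$ with probability at least $1/2$. Any $p$ with $\|p\|\le2\kappa$ can be written as $k+k'$, with $k$ free in the box $8\pi\kappa^2\le k_x\le10\pi\kappa^2$, $|k_y|,|k_z|\le\pi\kappa$. This box has volume $\gtrsim\kappa^4$, and both $\sigma(k)$ and $\sigma(k')$ are $\gtrsim_D\kappa^{-4}$ there. Hence
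\begin{equation}\label{Pilow}
\Pi(q)\gtrsim_D\kappa^{\eta-4}\qquad\text{for all }\|q\|\le\kappa .
\end{equation}

We can now evaluate (\ref{conv}). Let $\kappa=\|q\|$ and let $p$ be the argument of $S^0$. For $\|p\|\le\kappa/2$ we use (\ref{Piup}), together with the sum rule for $\Sd^0$ and (\ref{ball}) for $\Sa^0$. This gives $\kappa^{\eta-4}$ and $\kappa^{\eta-2}$ respectively. Each outer shell $i$ contributes $\lesssim_D\kappa_i^{\eta-4}$ and $\lesssim_D\kappa_i^{\eta-2}$ by (\ref{upper}), and these sums are dominated by $\kappa_i\sim\kappa$ since $\eta<2$. The upper bounds in (\ref{main}) follow. Conversely, (\ref{Pilow}) and (\ref{lower}) with $\rho=\kappa^2$ give
\begin{align}
\Sd(q)&\gtrsim_D\kappa^{\eta-4}N(\kappa),\nonumber\\
\Sa(q)&\gtrsim_D\kappa^{\eta-4}\int_{\|p\|\le\kappa}\Sa^0\gtrsim_D\kappa^{\eta-2}N(\kappa^2)^2 ,
\end{align}
where $N$ is the neutral weight. With (\ref{weight}) this completes the proof of (\ref{main}).

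The exponents agree with those of Orignac \emph{et al.} \cite{orignac}, whose smectic exponent is $\eta/2$. Pinning can alter their line shapes only by a factor that varies more slowly than any power. The logarithmic corrections predicted in \cite{chitra,rg2} are compatible with our bounds, which do not determine them. For neutral impurities the proof used only the volume $\kappa^4$ of the balls and the size $\kappa^2$ of the elastic kernel, so it also applies to local elasticity in four dimensions. It does not reach local elasticity in three dimensions, the main case treated in \cite{rg1}. There the variance of the phase per shell is expected to saturate at a value of order one, and the induction (\ref{step}) has no small parameter. Dislocations are excluded throughout, as in \cite{rg1,rg2,orignac}.

For experiments, the simplest consequence of (\ref{main}) concerns the relative asymmetry $\Sa/\Sd$. It keeps the same sign throughout the peak. Up to the slowly varying factor, it vanishes as $|q_x|$ along the chains and as $q_\perp^2$ across them, whatever the value of $\eta$. The two divergences themselves depend on doping through (\ref{eta}). For vanadium doped blue bronze the estimates of \cite{orignac} correspond to $\eta$ between $0.3$ and $1.6$, inside the range treated here. We have not evaluated the threshold on $T+D$, so the proof does not say whether a given sample is pinned weakly enough. Measuring both line shapes for several impurity concentrations would test the fixed difference between their exponents.

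\end{document}
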